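\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathcal{R}}
\newcommand{\uR}{\underline{\mathcal{R}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\RSD}{RSD}

\title{Joint locality turns pairwise efficiency into Pareto efficiency on never-best domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Objects with capacities are to be assigned to agents with strict preferences. On the unrestricted domain, \textsl{ex-post pairwise efficiency} and \textsl{ex-post non-wastefulness} are known to imply \textsl{ex-post Pareto efficiency} for \textsl{probabilistically monotonic} lottery rules and, with unit capacities, for \textsl{obviously strategy-proof} ones. We prove the implication under \textsl{joint locality}, a common weakening of these two properties, for all capacities and on every domain defined by restrictions of the form ``object $o$ is never the best one in the set $X$.'' This includes the domain where the null object is ranked last, and so answers a question of \citet{DK}. The implication fails if \textsl{joint locality} is required only of groups of bounded size. It also fails, even under \textsl{probabilistic monotonicity}, on a connected domain of twelve preferences.
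\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the assignment of indivisible objects, each available in a given number of copies, to agents who rank the objects strictly and consume one each. No money changes hands. A rule selects a matching, or a lottery over matchings, for every profile of preferences.

A matching can fail to be \textsl{Pareto efficient} in two ways: an agent may prefer an unused copy to her allotment, or some agents may gain by passing their allotments around a cycle. \textsl{Non-wastefulness} excludes the first possibility. \textsl{Pairwise efficiency} excludes the second only for cycles of length two. Whether bilateral trade can exhaust all gains from trade is an old question for exchange economies \citep{Feldman}. For indivisible objects, \citet{Ekici} shows that \textsl{pairwise efficiency} suffices in the characterization of Top Trading Cycles, and \citet{Mandal} shows that the two efficiency notions agree in housing markets with single-peaked or single-dipped preferences.

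In general the two notions differ at a given profile, but they may still agree for rules that link different profiles in a suitable way. \citet[Theorem~1]{DK} prove that, on the unrestricted domain, a \textsl{probabilistically monotonic} lottery rule is \textsl{ex-post Pareto efficient} as soon as it is \textsl{ex-post pairwise efficient} and \textsl{ex-post non-wasteful}. When all agents rank a null object last, they obtain the result for deterministic rules only. They ask whether it holds for lottery rules on that domain, and how \textsl{probabilistic monotonicity} can be weakened. \citet[Theorem~1 and Proposition~1]{MNO} prove the same implication for \textsl{obviously strategy-proof} rules on the unrestricted domain with unit capacities. Neither of the two hypotheses implies the other.

Our main result (Theorem~\ref{th:main}) contains both theorems and extends them in two directions. First, we only assume \textsl{joint locality}. Name an object for each member of a group, and let each member interchange two adjacently ranked objects other than the one named for her. The property asks that these interchanges have no joint effect, in the sense of a mixed difference, on the probability that all members receive the named objects. It consists of equalities only, and so does not say in which direction a rule should respond to preferences. It follows from \textsl{probabilistic monotonicity}, from the weaker \textsl{pairwise responsiveness}, and from \textsl{obvious strategy-proofness}. It also holds for every \textsl{strategy-proof} deterministic rule in which agents do not boss each other in a cycle (Proposition~\ref{prop:local}).

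Second, we allow any \emph{never-best domain}, that is, any domain described by statements that a given object is never the best one in a given set. Examples are the unrestricted domain, the domain with the null object last, and the set of all preferences that respect a given partial order. In particular, the question of \citet{DK} about the null object has a positive answer (Corollary~\ref{cor:lottery}).

Theorem~\ref{th:limits} shows that two natural further extensions are false. It is not enough to impose \textsl{joint locality} on groups of bounded size, even for lottery rules that are \textsl{strategy-proof} and \textsl{non-bossy}. Nor can never-best domains be replaced by connected ones. On the domain in our example the implication holds for \textsl{monotonic} deterministic rules and fails for \textsl{probabilistically monotonic} lottery rules, so the step from deterministic rules to lotteries is not automatic.

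The proof first averages a rule so that the probability of a matching depends only on which objects each agent prefers to her allotment. It then turns the fact that probabilities sum to one into a polynomial identity. Two ingredients come from earlier work. The equation that defines \textsl{joint locality} was found by \citet[Lemma~1]{MNO} as a consequence of \textsl{obvious strategy-proofness}, and they use it to characterize Random Serial Dictatorship. Our induction moves an object that nobody envies to the bottom of the rankings, as \citet{Basteck} does for rules that are already known to be efficient.

Section~\ref{sec:model} sets out the model and the properties. Section~\ref{sec:results} contains the main results, and Section~\ref{sec:applications} applies them to Random Serial Dictatorship. Section~\ref{sec:conclusion} discusses what is left undecided. The counterexamples are constructed in the Appendix.

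\section{The model, rules, and properties}\label{sec:model}

There are a set $N=\{1,\ldots,n\}$ of \emph{agents} and a finite set $O$ of \emph{objects}. Object $o$ has an integer \emph{capacity} $q_o\geq1$, and $\sum_{o\in O}q_o\geq n$. One of the objects may be a null object $\varnothing$. A \emph{matching} $\mu$ gives each agent $i$ an \emph{allotment} $\mu_i\in O$ and gives each object $o$ to at most $q_o$ agents. The set of matchings is $\M$.

Let $\R$ be the set of linear orders on $O$. A \emph{domain} is a nonempty set $\D\subseteq\R$, and a \emph{profile} is a list $R=(R_i)_{i\in N}\in\D^N$. We write $P_i$ for the strict part of $R_i$, and $\rho$ for a preference that is not attached to an agent. The \emph{upper contour set} $U(o,\rho)$ consists of the objects that $\rho$ ranks strictly above $o$. The domain $\uR$ consists of the preferences that rank $\varnothing$ last.

A \emph{lottery rule} $\varphi$ on $\D^N$ selects for each profile $R$ a probability distribution $(\varphi_\mu(R))_{\mu\in\M}$. A \emph{deterministic rule} $f$ selects a single matching, and we regard it as a special lottery rule. Under the \emph{Serial Dictatorship} with a given order, the agents take turns choosing their best object with a copy left. This produces $\mu$ at $R$ if and only if, for each agent $i$, matching $\mu$ gives all copies of all objects in $U(\mu_i,R_i)$ to agents who precede $i$. \emph{Random Serial Dictatorship} ($\RSD$) draws the order uniformly at random. Hence $\RSD_\mu(R)$ depends on $R$ only through the sets $U(\mu_i,R_i)$.

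\begin{definition}[\textbf{Efficiency properties}]\ \\
At a profile $R$, a matching $\mu$ is
\begin{itemize}
\item \emph{Pareto efficient} if no matching $\nu\neq\mu$ has $\nu_i\mathbin{R_i}\mu_i$ for all $i\in N$;
\item \emph{non-wasteful} if, for each $i\in N$, all copies of all objects in $U(\mu_i,R_i)$ are assigned;
\item \emph{pairwise efficient} if no agents $i,j$ have both $\mu_j\mathbin{P_i}\mu_i$ and $\mu_i\mathbin{P_j}\mu_j$.
\end{itemize}
A lottery rule has one of these properties \emph{ex post} if, at each profile, every matching with positive probability has it.
\end{definition}

The \textsl{Pareto efficient} matchings are exactly the outcomes of Serial Dictatorships \citep[see][]{AS}.

We turn to properties that link profiles. A \emph{swap} is a pair of preferences in $\D$ that differ only in the order of two adjacent objects. It \emph{avoids} $o$ if $o$ is neither of the two. The next two properties are taken from \citet{Basteck}; the second goes back to \citet{Gibbard}.

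\begin{definition}[\textbf{Probabilistic monotonicity}]\ \\
A lottery rule $\varphi$ is \emph{probabilistically monotonic} if $\varphi_\mu(R')\geq\varphi_\mu(R)$ whenever $U(\mu_i,R'_i)\subseteq U(\mu_i,R_i)$ for all $i\in N$. A deterministic rule with this property is called \emph{monotonic}.
\end{definition}

\begin{definition}[\textbf{Pairwise responsiveness}]\ \\
A lottery rule $\varphi$ is \emph{pairwise responsive} if $\varphi_\mu(R'_i,R_{-i})=\varphi_\mu(R)$ whenever $(R_i,R'_i)$ is a swap that avoids $\mu_i$.
\end{definition}

\begin{definition}[\textbf{Strategy-proofness and bossiness}]\ \\
A lottery rule is \emph{sd-strategy-proof} if, whatever the others report and for each object $o$, a truthful report maximizes an agent's probability of receiving $o$ or a better object. For deterministic rules we drop the prefix. A lottery rule is \emph{non-bossy} if a change in one agent's report that leaves her own assignment probabilities unchanged also leaves the lottery unchanged. Under a deterministic rule $f$, agent $i$ \emph{bosses} agent $j$ if there are $R$ and $R'_i$ with $f_i(R'_i,R_{-i})=f_i(R)$ and $f_j(R'_i,R_{-i})\neq f_j(R)$.
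\end{definition}

\begin{definition}[\textbf{Obvious strategy-proofness}; \citealp{Li}]\ \\
A deterministic rule $f$ is \emph{obviously strategy-proof} if there are a finite extensive game form with perfect recall and strategies $s_i(R_i)$, for $i\in N$ and $R_i\in\D$, such that the strategies $(s_i(R_i))_{i\in N}$ lead to $f(R)$ and the following holds. At any earliest information set where some other strategy of $i$ departs from $s_i(R_i)$, every allotment still possible under $s_i(R_i)$ is at least as good at $R_i$ as every allotment still possible under the other strategy. A lottery rule is \emph{obviously strategy-proof} if it is a convex combination of such rules.\footnote{Games with chance moves yield nothing more, because fixing all chance moves in advance preserves obvious dominance.}
\end{definition}

Our main hypothesis concerns groups. For $K\subseteq N$ and $\lambda\in O^K$, let $\varphi_\lambda(R)$ be the probability at $\varphi(R)$ that every $i\in K$ receives $\lambda_i$.

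\begin{definition}[\textbf{Joint locality}]\ \\
A lottery rule $\varphi$ is \emph{jointly local} if, for each nonempty $K\subseteq N$, each $\lambda\in O^K$, each list $(R^0_i,R^1_i)_{i\in K}$ of swaps such that $(R^0_i,R^1_i)$ avoids $\lambda_i$, and all preferences $R_{-K}$ of the other agents,
\begin{equation}\label{eq:local}
\sum_{S\subseteq K}(-1)^{|S|}\,\varphi_\lambda\bigl(R^1_S,R^0_{K\setminus S},R_{-K}\bigr)=0 .
\end{equation}
\end{definition}

For a single agent, \eqref{eq:local} says that interchanging two adjacent objects does not affect her chance of a third one. This is a well-known consequence of \textsl{sd-strategy-proofness} \citep{Gibbard,MS}. For two agents, each one's swap may affect the probability that both receive their named objects, but the two effects must add up. Since \eqref{eq:local} is linear in $\varphi$, convex combinations of \textsl{jointly local} rules are \textsl{jointly local}.

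\begin{proposition}\label{prop:local}
On any domain, the following rules are \textsl{jointly local}:
\begin{itemize}
\item[\textbf{\emph{(a)}}] \textsl{pairwise responsive} rules, and in particular \textsl{probabilistically monotonic} rules;
\item[\textbf{\emph{(b)}}] \textsl{obviously strategy-proof} rules;
\item[\textbf{\emph{(c)}}] \textsl{strategy-proof} deterministic rules whose relation ``$i$ bosses $j$'' has no cycle.
\end{itemize}
\end{proposition}

Part (b) is Lemma~1 of \citet{MNO} for the unrestricted domain with unit capacities. We adapt their induction to show that it needs neither assumption.

\begin{proof}[\textbf{Proof}]
Fix the data in \eqref{eq:local}, and let $C$ be the set of the $2^{|K|}$ profiles that occur there.

(a) A swap that avoids $\mu_i$ does not change $U(\mu_i,R_i)$, so \textsl{probabilistic monotonicity}, used in both directions, gives \textsl{pairwise responsiveness}. Under the latter, $\varphi_\mu$ is constant on $C$ for each $\mu$ that extends $\lambda$. Hence so is $\varphi_\lambda$.

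(b) It suffices to consider a deterministic rule $f$. We use induction on $|K|$. Follow the game from the root for as long as all profiles in $C$ prescribe the same move. If the game ends, then $f$ is constant on $C$ and \eqref{eq:local} holds. Otherwise we reach a node where $s_i(R^0_i)$ and $s_i(R^1_i)$ first differ, for some $i\in K$. Let $x^0$ be $i$'s allotment at any profile in $C$ where she has $R^0_i$, and $x^1$ her allotment at any profile in $C$ where she has $R^1_i$. Obvious dominance gives $x^0\mathbin{R^0_i}x^1$ and $x^1\mathbin{R^1_i}x^0$. Since the swap avoids $\lambda_i$, we have $x^0=\lambda_i$ if and only if $x^1=\lambda_i$. So $i$ receives $\lambda_i$ either nowhere or everywhere on $C$. In the first case all terms in \eqref{eq:local} vanish. In the second case we may drop $i$ from $\lambda$. If $K=\{i\}$, the two terms cancel. If not, apply the induction hypothesis for $K\setminus\{i\}$ at each of $i$'s two reports.

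(c) Some $i\in K$ bosses no member of $K$. Take two profiles in $C$ that differ only in her report, and suppose that $K$ receives $\lambda$ at one of them. By \textsl{strategy-proofness}, $i$ receives $\lambda_i$ at the other one too, and then the allotments of all members of $K$ are unchanged. So the terms of \eqref{eq:local} cancel in pairs.
\end{proof}

\textsl{Joint locality} covers efficient rules that satisfy neither of the earlier hypotheses. With four agents and four objects of capacity one, let agent~1 take her best object. Endow agents 2, 3, and 4 with her second, third, and fourth objects, and run Top Trading Cycles among them. Only agent~1 bosses anyone, so (c) applies. The rule is not \textsl{pairwise responsive}, because agents with identical preferences keep their endowments. It is not \textsl{obviously strategy-proof}, because Top Trading Cycles with three agents is not \citep{Li}.

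Finally, we describe the domains.

\begin{definition}[\textbf{Never-best domain}]\ \\
A domain $\D$ is a \emph{never-best domain} if there is a collection of pairs $(o,X)$ with $o\in X\subseteq O$ such that $\D$ consists of exactly those preferences under which, for each pair in the collection, $o$ is not the best object in $X$.
\end{definition}

The empty collection gives $\R$. Pairs with $|X|=2$ give the linear extensions of any partial order, which include $\uR$ and domains with commonly known quality tiers. The pairs $(\varnothing,X)$ with $|O\setminus X|<L$ give the preferences that rank at least $L$ objects above $\varnothing$. The single-dipped domain is a further example.

A \emph{top set} of $\D$ is the set of the $t\geq0$ best objects of some preference in $\D$. A \emph{draft} from $\D$ is a ranking built from the top down, where each object is the best remaining one for some preference in $\D$, and this preference may change from round to round.\footnote{Drafts are the \emph{m\'elanges} of \citet{DanKos}, who relate sets of linear orders that are closed under this operation to convex geometries.} For $z\in O$, let $\D_z$ be the set of preferences in $\D$ that rank $z$ last.

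\begin{lemma}\label{lem:domain}
Let $\D$ be a never-best domain.
\begin{itemize}
\item[\textbf{\emph{(a)}}] Every draft from $\D$ belongs to $\D$, and unions of top sets are top sets.
\item[\textbf{\emph{(b)}}] If $\rho,\rho'\in\D$ and $U(x,\rho)=U(x,\rho')$, then a sequence of swaps in $\D$ that avoid $x$ leads from $\rho$ to $\rho'$.
\item[\textbf{\emph{(c)}}] Let $|O|\geq2$ and $\D_z\neq\emptyset$. Deleting $z$ from the preferences in $\D_z$ gives a never-best domain on $O\setminus\{z\}$. Moreover, if $\rho\in\D$ ranks $x$ above $z$, then $U(x,\rho)=U(x,\rho')$ for some $\rho'\in\D_z$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(a) Let $(o,X)$ be a defining pair. If $o$ came first among $X$ in a draft, then all of $X$ would remain when $o$ is picked. Thus $o$ would be best in $X$ for the preference used in that round, which is impossible. Given top sets $V$ of $\rho$ and $V'$ of $\rho'$, draft by $\rho$ for $|V|$ rounds and by $\rho'$ afterwards. The resulting preference has $V\cup V'$ as a top set.

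(b) Let rank $t$ be the first one at which $\rho$ and $\rho'$ differ, and let $y$ be the object that $\rho'$ puts there. Move $y$ up in $\rho$, one place at a time, until it has rank $t$. Each ranking on the way is a draft that uses $\rho'$ to pick $y$ and $\rho$ in all other rounds. Object $x$ has the same rank and the same upper contour set in $\rho$ and $\rho'$, so $y$ and the objects it passes all lie on one side of $x$. Now repeat with the new ranking, which agrees with $\rho'$ up to rank $t$.

(c) The smaller domain is defined by the pairs $(o,X\setminus\{z\})$, where $(o,X)$ is a defining pair of $\D$ and $o\neq z$. For the second claim, draft by $\rho$ until $x$ has been picked, and by a member of $\D_z$ afterwards.
\end{proof}

\section{Main results}\label{sec:results}

\begin{theorem}[\textbf{Pairwise and Pareto efficiency on never-best domains}]\label{th:main}\ \\
Let $\D$ be a never-best domain, and let $\varphi$ be a \textsl{jointly local} lottery rule on $\D^N$.
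\begin{itemize}
\item[\textbf{\emph{(a)}}] For any capacities, $\varphi$ is \textsl{ex-post Pareto efficient} if and only if it is \textsl{ex-post pairwise efficient} and \textsl{ex-post non-wasteful}.
\item[\textbf{\emph{(b)}}] If $\sum_{o\in O}q_o=n$, then $\varphi$ is \textsl{ex-post Pareto efficient} if and only if it is \textsl{ex-post pairwise efficient}.
\end{itemize}
\end{theorem}

Case (b) follows from Case (a), because every matching then uses all copies. We prepare the proof of Case (a) with some terminology and a lemma on polynomials.

A \emph{position} is a pair $(x,U)$ such that $U=U(x,\rho)$ for some $\rho\in\D$; we call it a position \emph{of} $x$. A \emph{configuration} is a multiset $m$ of $n$ positions that contains at most $q_x$ positions of each object $x$. A profile $R$ and a matching $\mu$ determine the configuration $m(R,\mu)$ with members $(\mu_i,U(\mu_i,R_i))$, $i\in N$.

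In a configuration $m$, object $x$ is \emph{full} if $m$ contains $q_x$ positions of $x$. Object $x$ \emph{envies} object $y$ if $m$ contains a position $(x,U)$ with $y\in U$. We call $m$ \emph{admissible} if every envied object is full and no two objects envy each other. We call it \emph{cyclic} if the envy relation has a directed cycle.

\begin{observation}\label{obs}
Matching $\mu$ is \textsl{pairwise efficient} and \textsl{non-wasteful} at $R$ if and only if $m(R,\mu)$ is admissible. In that case, $\mu$ is \textsl{Pareto efficient} if and only if $m(R,\mu)$ is not cyclic.
\end{observation}

\begin{proof}[Proof of Observation~\ref{obs}]
The first claim restates the definitions. A cycle of envy gives an improving trade among one holder of each of its objects. Conversely, let $\nu$ Pareto dominate $\mu$, and let $\nu_i\neq\mu_i$. Then $\mu_i$ envies $\nu_i$. So $\nu_i$ is full, and some agent $j$ with $\mu_j=\nu_i$ must have $\nu_j\neq\mu_j$. Repeating the argument produces a cycle of envy.
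\end{proof}

Introduce real variables $p=(p_\rho)_{\rho\in\D}$. For a position $(x,U)$ and a multiset $m$ of positions, let
\[
e_{x,U}(p)=\sum_{\rho\in\D:\,U(x,\rho)=U}p_\rho
\qquad\text{and}\qquad
e_m(p)=\prod_{(x,U)\in m}e_{x,U}(p),
\]
where the product respects multiplicities.

\begin{lemma}\label{lem:poly}
Let $\D$ be a never-best domain and $0\leq n\leq\sum_{o\in O}q_o$. Let real numbers $c_m$ be indexed by the admissible configurations, with $c_m\geq0$ whenever $m$ is cyclic. If
\begin{equation}\label{eq:zero}
\sum_m c_m\,e_m(p)=0\qquad\text{for all }p,
\end{equation}
then $c_m=0$ for all $m$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
We use induction on $|O|$, for all capacities and all $n$ at once. If $|O|=1$, there is only one configuration, and its polynomial is nonzero. Let $|O|\geq2$.\medskip

\noindent\textbf{Step 1.} \emph{If $\D_z\neq\emptyset$, then $c_m=0$ for each $m$ in which $z$ is not envied.}

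Let $O'=O\setminus\{z\}$, and let $\D'$ be the never-best domain on $O'$ from Lemma~\ref{lem:domain}(c). Call $(z,O')$ the \emph{bottom} position. Call $(x,U)$ \emph{ordinary} if $x\neq z$ and $z\notin U$. Call all other positions \emph{special}. No preference in $\D_z$ gives rise to a special position, and by Lemma~\ref{lem:domain}(c) the ordinary positions are exactly the positions of $\D'$. Split each configuration $m$ into its special part $m^s$, its ordinary part $m^o$, and $b(m)$ copies of the bottom position.

If $z$ is not envied in $m$, then all members of $m^s$ are positions of $z$, so $|m^s|\leq q_z$. Suppose instead that $m$ is admissible and some $x$ envies $z$. Then $z$ is full. None of its $q_z$ positions is the bottom one, since $z$ does not envy $x$. Counting also a position of $x$ that envies $z$, we get $|m^s|\geq q_z+1$.

Assume that the claim fails, and let $r$ be the least value of $|m^s|$ among the $m$ with $c_m\neq0$. Then $r\leq q_z$. Hence $z$ is not envied in any admissible $m$ with $|m^s|=r$.

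In \eqref{eq:zero}, put $p=p^0+\varepsilon p^1$, where $p^0$ vanishes outside $\D_z$ and $p^1$ is arbitrary. For each special position, $e_{x,U}(p)=\varepsilon e_{x,U}(p^1)$. With $t(p^0)=\sum_\rho p^0_\rho$, the coefficient of $\varepsilon^r$ therefore gives
\[
\sum_{m:\,|m^s|=r}c_m\,e_{m^s}(p^1)\,e_{m^o}(p^0)\,t(p^0)^{b(m)}=0 .
\]
Here each $e_{m^s}$ is a monomial in the forms $e_{z,U}$. These forms involve disjoint nonempty sets of variables, so distinct monomials in them are linearly independent. Choose a multiset $h$ of size $r$ for which the set $\mathcal{C}=\{m: c_m\neq0,\ m^s=h\}$ is nonempty. We obtain
\begin{equation}\label{eq:reduced}
\sum_{m\in\mathcal{C}}c_m\,e_{m^o}(p^0)\,t(p^0)^{b(m)}=0 .
\end{equation}

Let $m\in\mathcal{C}$. If $b(m)=0$, then $|m^o|=n-r$. If $b(m)>0$, then $z$ envies every object in $O'$, so all of them are full. In both cases
\[
|m^o|=n':=\min\Bigl\{n-r,\ \sum_{x\in O'}q_x\Bigr\}.
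\]
Thus $b(m)=n-r-n'$ is constant on $\mathcal{C}$, the map $m\mapsto m^o$ is injective on $\mathcal{C}$, and the power of $t$ can be cancelled from \eqref{eq:reduced}.

Each $m^o$ with $m\in\mathcal{C}$ is an admissible configuration for $\D'$ with $n'$ agents, because it contains all positions of objects in $O'$ that occur in $m$. It is cyclic if and only if $m$ is, because $z$ is not envied and so lies on no cycle. Finally, $p^0$ ranges over all vectors indexed by $\D'$. By the induction hypothesis, $c_m=0$ for all $m\in\mathcal{C}$, a contradiction.\medskip

\noindent\textbf{Step 2.} \emph{If some object is not envied in an admissible configuration $m$, then there is an object $z$ that is not envied in $m$ and has $\D_z\neq\emptyset$.}

For each position $(x,U)$, the set $U\cup\{x\}$ is a top set. Let $Y$ be the set of objects with no position in $m$. These objects are not full, so they are not envied.

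If $Y=\emptyset$, let $z$ be any object that is not envied. The union of the sets $U\cup\{x\}$ over the positions in $m$ with $x\neq z$ equals $O\setminus\{z\}$. It is a top set by Lemma~\ref{lem:domain}(a), so $\D_z\neq\emptyset$. If $Y\neq\emptyset$, the union over all positions in $m$ equals $O\setminus Y$, which is therefore a top set of some $\rho\in\D$. The last object of $\rho$ lies in $Y$ and can serve as $z$.\medskip

\noindent\textbf{Step 3.} By Steps 1 and 2, if $c_m\neq0$, then every object is envied in $m$. Such an $m$ is cyclic, so $c_m>0$. Since every $e_m$ is positive at $p=(1,\ldots,1)$, equation \eqref{eq:zero} shows that no such $m$ exists.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}, Case (a)}]
\textsl{Pareto efficiency} implies the two weaker properties. For the converse, let $\varphi$ be \textsl{jointly local}, \textsl{ex-post pairwise efficient}, and \textsl{ex-post non-wasteful}.\medskip

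\noindent\textbf{Step 1: averaging the rule.} For an agent $i$, an object $x$, and a real function $g$ on $\D^N$, let $(A_i^xg)(R)$ be the average of $g(\rho,R_{-i})$ over all $\rho\in\D$ with $U(x,\rho)=U(x,R_i)$. Let $B_i^x=I-A_i^x$, where $I$ is the identity operator. Operators of different agents commute. Define
\[
\bar\varphi_\mu=\Bigl(\prod_{i\in N}A_i^{\mu_i}\Bigr)\varphi_\mu\qquad(\mu\in\M).
\]
Thus $\bar\varphi_\mu(R)$ is the average of $\varphi_\mu$ over the profiles with the same upper contour sets at $\mu$ as $R$.

We claim that $\bar\varphi$ is a lottery rule. Its values are nonnegative. By Lemma~\ref{lem:domain}(b), $(B_i^xg)(R)$ is a linear combination of differences $g(\rho^0,R_{-i})-g(\rho^1,R_{-i})$ along swaps $(\rho^0,\rho^1)$ that avoid $x$. The swaps and the coefficients depend only on $x$ and $R_i$. Hence, for $K\neq\emptyset$ and $\lambda\in O^K$, each value of $\bigl(\prod_{i\in K}B_i^{\lambda_i}\bigr)\varphi_\lambda$ is a linear combination of sums of the form \eqref{eq:local}, and so is zero. Expanding $\prod_i(I-B_i^{\mu_i})$ and grouping the matchings by their restriction to $K$ gives
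\[
\sum_{\mu\in\M}\bar\varphi_\mu
=\sum_{\mu\in\M}\varphi_\mu+\sum_{\emptyset\neq K\subseteq N}(-1)^{|K|}\sum_{\lambda\in O^K}\Bigl(\prod_{i\in K}B_i^{\lambda_i}\Bigr)\varphi_\lambda=1 .
\]

Say that a configuration \emph{occurs} under a rule if it equals $m(R,\mu)$ for some $\mu$ that has positive probability at $R$. By construction, the same configurations occur under $\varphi$ and under $\bar\varphi$. By Observation~\ref{obs}, they are all admissible.\medskip

\noindent\textbf{Step 2: a polynomial identity.} Let $\psi$ be any lottery rule such that $\psi_\mu(R)$ depends on $R$ only through the sets $U_i=U(\mu_i,R_i)$, and denote this value by $\psi(\mu,U_1,\ldots,U_n)$. For a configuration $m$, let $a_m(\psi)$ be the sum of these values over all lists $(\mu_i,U_i)_{i\in N}$ whose underlying multiset is $m$. Then $a_m(\psi)\geq0$, with strict inequality if and only if $m$ occurs under $\psi$. Moreover,
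\[
\Bigl(\sum_{\rho\in\D}p_\rho\Bigr)^n
=\sum_{R\in\D^N}\ \sum_{\mu\in\M}\psi_\mu(R)\prod_{i\in N}p_{R_i}
=\sum_m a_m(\psi)\,e_m(p).
\]
The second equality collects, for each $\mu$, the profiles with the same upper contour sets.\medskip

\noindent\textbf{Step 3: comparison with RSD.} Step 2 applies to both $\bar\varphi$ and $\RSD$. So the numbers $c_m=a_m(\bar\varphi)-a_m(\RSD)$ satisfy \eqref{eq:zero}, and they vanish unless $m$ is admissible. Since $\RSD$ is \textsl{ex-post Pareto efficient}, $c_m=a_m(\bar\varphi)\geq0$ for cyclic $m$. Lemma~\ref{lem:poly} yields
\begin{equation}\label{eq:same}
a_m(\bar\varphi)=a_m(\RSD)\qquad\text{for every configuration }m .
\end{equation}
Hence no cyclic configuration occurs under $\bar\varphi$, and therefore none occurs under $\varphi$. By Observation~\ref{obs}, $\varphi$ is \textsl{ex-post Pareto efficient}.
\end{proof}

Proposition~\ref{prop:local} now gives two corollaries.

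\begin{corollary}[\textbf{Lottery rules}]\label{cor:lottery}\ \\
On any never-best domain, including $\R$ and $\uR$, and for any capacities, let $\varphi$ be \textsl{probabilistically monotonic}, \textsl{pairwise responsive}, or \textsl{obviously strategy-proof}. If $\varphi$ is \textsl{ex-post pairwise efficient} and \textsl{ex-post non-wasteful}, then it is \textsl{ex-post Pareto efficient}.
\end{corollary}

For \textsl{probabilistically monotonic} rules, the case $\D=\R$ is Theorem~1 of \citet{DK}, and the case $\D=\uR$ is the one they left open. For \textsl{obviously strategy-proof} rules, the case of $\D=\R$ and unit capacities is the result of \citet{MNO}.

\begin{corollary}[\textbf{Deterministic rules}]\label{cor:det}\ \\
On any never-best domain and for any capacities, let $f$ be a \textsl{strategy-proof} deterministic rule whose relation ``$i$ bosses $j$'' has no cycle. If $f$ is \textsl{pairwise efficient} and \textsl{non-wasteful}, then it is \textsl{Pareto efficient}.
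\end{corollary}

Corollary~1 and Theorem~2 of \citet{DK} are the cases in which nobody bosses anybody and the domain is $\R$ or $\uR$.

It is natural to ask whether \eqref{eq:local} is needed for large groups, and whether Theorem~\ref{th:main} holds on every domain that is connected by swaps. For the second question, let $O=\{a,b,c,z\}$ and let $\D^\circ$ consist of the preferences that rank $z$ neither first nor last. Written from best to worst, they are
\[
azbc,\ abzc,\ bazc,\ bzac,\ bzca,\ bcza,\ cbza,\ czba,\ czab,\ cazb,\ aczb,\ azcb .
\]
Consecutive preferences in this list form swaps. These are the rankings induced by linear utility functions when the objects are points in the plane and $z$ lies inside the triangle $abc$. The domain is defined by one never-best restriction and one never-\emph{worst} restriction.

\begin{theorem}[\textbf{Limits of the equivalence}]\label{th:limits}\
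\begin{itemize}
\item[\textbf{\emph{(a)}}] Let $\ell\geq3$ and $n=2\ell$, and let there be $\ell$ objects of capacity one and a null object of capacity $n$. On $\R^N$ and on $\uR^N$, some lottery rule satisfies \eqref{eq:local} for all groups of fewer than $\ell$ agents and is \textsl{sd-strategy-proof}, \textsl{non-bossy}, \textsl{ex-post pairwise efficient}, and \textsl{ex-post non-wasteful}, but is not \textsl{ex-post Pareto efficient}.
\item[\textbf{\emph{(b)}}] Consider $\D^\circ$ with four agents and unit capacities. Every \textsl{monotonic} and \textsl{pairwise efficient} deterministic rule is \textsl{Pareto efficient}. However, some \textsl{probabilistically monotonic} and \textsl{ex-post pairwise efficient} lottery rule is not \textsl{ex-post Pareto efficient}.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:limits}.

\section{Strengthening previous characterization results}\label{sec:applications}

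\subsection{Characterizing Random Serial Dictatorship}

A lottery rule satisfies \textsl{equal treatment of equals} if exchanging the allotments of two agents with the same preferences never changes the probability of a matching. \citet[Theorem~1]{Basteck} works on $\R^N$, and on $\uR^N$ with $q_\varnothing=n$. He shows that for a rule satisfying \textsl{ex-post Pareto efficiency} and \textsl{equal treatment of equals}, each of \textsl{probabilistic monotonicity} and \textsl{pairwise responsiveness} is equivalent to being $\RSD$. \citet[Corollary~2]{DK} weaken the efficiency requirement for the first property on the first domain. By Corollary~\ref{cor:lottery}, it can be weakened in all four cases.

\begin{corollary}[\textbf{Characterizing RSD on both domains}]\label{cor:RSD}\ \\
On $\R^N$, and on $\uR^N$ with $q_\varnothing=n$, $\RSD$ is the only lottery rule that satisfies \textsl{pairwise responsiveness}, \textsl{equal treatment of equals}, \textsl{ex-post pairwise efficiency}, and \textsl{ex-post non-wastefulness}. The same holds with \textsl{probabilistic monotonicity} in place of \textsl{pairwise responsiveness}.
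\end{corollary}

\subsection{Symmetrizing a rule}

The \emph{symmetrization} of a rule assigns the agents to the roles in the rule uniformly at random. Many efficient rules symmetrize to $\RSD$; see \citet{AS}, \citet{Bade}, and \citet[Corollary~1]{Basteck}. Equation \eqref{eq:same} shows that \textsl{pairwise efficiency} is enough for this.

\begin{corollary}[\textbf{Symmetrization}]\label{cor:sym}\ \\
On a never-best domain, the symmetrization of any \textsl{pairwise responsive}, \textsl{ex-post pairwise efficient}, and \textsl{ex-post non-wasteful} lottery rule $\varphi$ is $\RSD$.
\end{corollary}

\begin{proof}[\textbf{Proof}]
By Lemma~\ref{lem:domain}(b), $\bar\varphi=\varphi$. The lists $(\mu_i,U_i)_{i\in N}$ with a given underlying multiset $m$ are permutations of one another. So the symmetrization selects $\mu$ at $R$ with probability $a_m(\varphi)$ divided by the number of these lists, where $m=m(R,\mu)$. Now use \eqref{eq:same} and the fact that $\RSD$ is its own symmetrization.
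\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

The passage from \textsl{pairwise efficiency} to \textsl{Pareto efficiency} does not require a rule to respond to preferences in any particular direction. The equalities of \textsl{joint locality} suffice, and they account for both \textsl{probabilistically monotonic} and \textsl{obviously strategy-proof} rules. The argument works for all capacities on every never-best domain, and in particular when the null object is ranked last.

We have not characterized the domains on which Theorem~\ref{th:main} holds. Being a never-best domain is not necessary, as single-peaked housing markets show \citep{Mandal}, and connectedness is not sufficient. Theorem~\ref{th:limits}(b) suggests that a complete answer will be different for deterministic rules and for lottery rules. A case of practical interest is the domain in which agents may list at most $L\geq3$ acceptable objects.

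For lottery rules, Theorem~\ref{th:limits}(a) shows that \textsl{sd-strategy-proofness} cannot replace \textsl{joint locality}. \citet{DK} also ask about \textsl{strategy-proofness} alone for deterministic rules, and we do not settle that question here. By Corollary~\ref{cor:det}, any counterexample must contain a cycle of agents, each of whom bosses the next.

\appendix
\makeatletter
\renewcommand{\@seccntformat}[1]{Appendix~\csname the#1\endcsname:\quad}
\makeatother

\section{Proof of Theorem~\ref{th:limits}}\label{app:limits}

Both lottery rules below add a small signed term to $\RSD$, a device also used by \citet{MNO}. Recall that $\RSD$ gives each \textsl{Pareto efficient} matching probability at least $1/n!$.

\begin{proof}[\textbf{Proof of Part (a)}]
Call the real objects $o_t$ and the agents $i_t$ and $j_t$, with $t$ taken modulo $\ell$. Fix a profile $R^*$ at which everybody ranks $\varnothing$ last, $i_t$ ranks $o_t$ first, and $j_t$ ranks $o_{t-1}$ first and $o_t$ second. For $S\subseteq\{1,\ldots,\ell\}$, let $\mu^S$ give $o_t$ to $j_t$ if $t\in S$ and to $i_t$ otherwise. The remaining agents receive $\varnothing$.

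Object $\varnothing$ is not envied, and the only envy among real objects is that of $o_t$ for $o_{t-1}$ when $t\in S$. By Observation~\ref{obs}, $\mu^S$ is \textsl{Pareto efficient} if $|S|<\ell$. If $|S|=\ell$, it is \textsl{pairwise efficient} and \textsl{non-wasteful} but not \textsl{Pareto efficient}.

Let $\varphi$ equal $\RSD$, except that at $R^*$ we add $(-1)^{\ell-|S|}/n!$ to the probability of each $\mu^S$. Only \textsl{Pareto efficient} matchings lose weight, so all values remain nonnegative. If $|K|<\ell$, then $K$ contains neither $i_t$ nor $j_t$ for some $t$. Adding $t$ to $S$ or removing it from $S$ reverses the sign of the added term and does not change the allotments of $K$. Hence $\varphi_\lambda=\RSD_\lambda$ for all $\lambda\in O^K$.

Taking $K=\emptyset$ shows that $\varphi$ is a lottery rule. Taking $|K|=1$ shows that it is \textsl{sd-strategy-proof}. Since $\RSD$ is \textsl{jointly local}, $\varphi$ satisfies \eqref{eq:local} whenever $|K|<\ell$. It is \textsl{ex-post pairwise efficient} and \textsl{ex-post non-wasteful}, and at $R^*$ it selects the inefficient matching with positive probability.

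It remains to check \textsl{non-bossiness}. In each Serial Dictatorship, a misreport gives an agent a weakly worse object. So if a misreport preserves her probabilities under $\RSD$, it preserves her allotment for every order, and hence the matching for every order. Thus $\RSD$ is \textsl{non-bossy}. It now suffices to show that at $R^*$ every misreport changes the agent's own probabilities. Each real object is the first choice of two agents. So for each agent and each set $Y$ of real objects, some order leaves her exactly the objects in $Y\cup\{\varnothing\}$. Any misreport makes her choose a strictly worse object from one of these sets, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Part (b), deterministic rules}]
Let $f$ be \textsl{monotonic} and \textsl{pairwise efficient}. If an agent moves $y$ above an adjacent object $x$, then either the matching stays the same or her allotment changes from $x$ to $y$. Indeed, in all other cases \textsl{monotonicity} applies in one of the two directions.

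Suppose that $f$ selects an inefficient matching $\mu$, and take a shortest cycle of envy. Each of its objects envies exactly one other object of the cycle. Length two is excluded by \textsl{pairwise efficiency}. Length four would require an agent with upper contour set $\{z\}$, but nobody ranks $z$ first. So the length is three. We rename agents and the objects $a,b,c$ as convenient.\medskip

\noindent\textbf{Case 1: the cycle does not contain $z$.} By \textsl{monotonicity}, we may assume that $\mu=(b,c,a,z)$ is selected at $(abzc,bcza,cazb,R_4)$. Agent~4 prefers $c$ to $a$, or $a$ to $b$, or $b$ to $c$. By cyclic symmetry, assume that she prefers $c$ to $a$.

We vary the report of agent~1. At $bcza$, the outcome is still $\mu$. At $cbza$, matching $\mu$ would allow her to trade with agent~2, so she receives $c$. She keeps $c$ at $cazb$, and therefore receives $c$ or $a$ at $aczb$. She cannot receive $c$ there, since all other agents prefer $c$ to $a$ and she could trade with the holder of $a$. So she receives $a$. By \textsl{monotonicity} she then receives $a$ at $abzc$, contradicting $\mu_1=b$.\medskip

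\noindent\textbf{Case 2: the cycle contains $z$.} Let $\mu=(a,z,b,c)$, where $a$ envies $z$, $z$ envies $b$, and $b$ envies $a$. Agent~1 ranks $z$ above $a$ and $a$ above $b$, so her preference is $czab$. By \textsl{monotonicity}, $\mu$ is selected at $(czab,bzac,abzc,czab)$. Let agent~3 change to $azbc$. Matching $\mu$ would allow her to trade with agent~2, so she receives $z$. But all other agents prefer $z$ to $a$, so she can trade with the holder of $a$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Part (b), lottery rules}]
Let $x,y,w$ stand for $a,b,c$ in any order, and let $U$ be any subset of $\{a,b,c\}$ with one or two elements. Define $\delta$ on configurations by
\[
\begin{array}{lll}
\text{cycles:}&\{(x,\{w\}),\ (y,\{x\}),\ (w,\{y\}),\ (z,U)\},&\delta=+1,\\[2pt]
\text{stars:}&\{(x,\emptyset),\ (y,\{x\}),\ (w,\{x\}),\ (z,\{y,w\})\},&\delta=+1,\\[2pt]
\text{paths:}&\{(x,\emptyset),\ (y,\{x\}),\ (w,\{y\}),\ (z,\{x,w\})\},&\delta=-1,
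\end{array}
\]
and $\delta=0$ otherwise. There are twelve cycles, three stars, and six paths. All are admissible, and only the cycles are cyclic. Let
\[
\varphi_\mu(R)=\RSD_\mu(R)+\tfrac1{48}\,\delta(m(R,\mu)).
\]
These values are nonnegative, because paths are \textsl{Pareto efficient}.\medskip

\noindent\textbf{Step 1: the probabilities sum to one.} Let $u_{xy}$ be the variable $p_\rho$ for $\rho=xyzw$. On $\D^\circ$ we have
\[
e_{y,\{x\}}=u_{xy},\qquad e_{z,\{x,y\}}=u_{xy}+u_{yx},\qquad \sum_Ue_{z,U}=\sum_xe_{x,\emptyset}=\sum_\rho p_\rho=:T .
\]
Put $\pi=u_{ab}u_{bc}u_{ca}+u_{ac}u_{cb}u_{ba}$. The cycles contribute $T\pi$ to $\sum_m\delta(m)e_m$. The star and the two paths that contain $(x,\emptyset)$ contribute $e_{x,\emptyset}$ times
\[
u_{xy}u_{xw}(u_{yw}+u_{wy})-u_{xy}u_{yw}(u_{xw}+u_{wx})-u_{xw}u_{wy}(u_{xy}+u_{yx})=-\pi .
\]
Summing over $x$ gives $\sum_m\delta(m)e_m=0$. Let $H(R)=\sum_\mu\delta(m(R,\mu))$. Then
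\[
\sum_RH(R)\prod_{i\in N}p_{R_i}=24\sum_m\delta(m)e_m=0 .
\]
Since $H$ is invariant under permutations of the agents, $H=0$.

So $\varphi$ is an \textsl{ex-post pairwise efficient} lottery rule. At any profile $(abzc,bcza,cazb,R_4)$, it selects the inefficient matching $(b,c,a,z)$ with probability $1/48$.\medskip

\noindent\textbf{Step 2: $\varphi$ is probabilistically monotonic.} Let $L(m)$ be the number of orderings of the four objects in which each object comes after all objects it envies. Then $\RSD_\mu(R)=L(m(R,\mu))/24$. Let $U(\mu_i,R'_i)\subseteq U(\mu_i,R_i)$ for all $i$, and write $m=m(R,\mu)$ and $m'=m(R',\mu)$. The envy relation of $m'$ is contained in that of $m$, so $L(m')\geq L(m)$.

Values of $\delta$ differ by at most two. It therefore suffices to show that $\delta(m')<\delta(m)$ implies $L(m')>L(m)$. If $\delta(m')<\delta(m)$, then $m'\neq m$ and one of three cases holds.
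\begin{itemize}
\item \emph{$m$ is a cycle.} Since $m'$ is not a cycle, it lacks one of the three envy pairs among $a,b,c$. Hence $m'$ is not cyclic, and $L(m')>0=L(m)$.
\item \emph{$m$ is a star.} None of its four envy pairs follows from the others by transitivity, so deleting any of them increases $L$.
\item \emph{$m'$ is a path.} The only ordering counted by $L(m')$ is $x,y,w,z$. If this ordering were also counted by $L(m)$, then $m$ would contain $(w,\{x,y\})$ or $(z,\{x,y,w\})$. Both require a preference that ranks $z$ last. Hence $L(m)=0<L(m')$.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{AS}
Abdulkadiro\u{g}lu, A. and T. S\"onmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica} 66, 689--701.

\bibitem[Bade(2020)]{Bade}
Bade, S. (2020). Random serial dictatorship: The one and only. \emph{Mathematics of Operations Research} 45, 353--368.

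\bibitem[Basteck(2025)]{Basteck}
Basteck, C. (2025). An axiomatization of the random priority rule. arXiv:2506.17997.

\bibitem[Danilov and Koshevoy(2005)]{DanKos}
Danilov, V. and G. Koshevoy (2005). Mathematics of Plott choice functions. \emph{Mathematical Social Sciences} 49, 245--272.

\bibitem[Demeulemeester and Klaus(2025)]{DK}
Demeulemeester, T. and B. Klaus (2025). Pairwise efficiency and monotonicity imply Pareto efficiency in (probabilistic) object allocation. arXiv:2508.05340; forthcoming in \emph{Theoretical Economics}.

\bibitem[Ekici(2024)]{Ekici}
Ekici, \"O. (2024). Pair-efficient reallocation of indivisible objects. \emph{Theoretical Economics} 19, 551--564.

\bibitem[Feldman(1973)]{Feldman}
Feldman, A. M. (1973). Bilateral trading processes, pairwise optimality, and Pareto optimality. \emph{Review of Economic Studies} 40, 463--473.

\bibitem[Gibbard(1977)]{Gibbard}
Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45, 665--681.

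\bibitem[Li(2017)]{Li}
Li, S. (2017). Obviously strategy-proof mechanisms. \emph{American Economic Review} 107, 3257--3287.

\bibitem[Mandal(2025)]{Mandal}
Mandal, P. (2025). Efficient reallocation of indivisible resources: Pair-efficiency versus Pareto-efficiency. Working paper.

\bibitem[Mennle and Seuken(2021)]{MS}
Mennle, T. and S. Seuken (2021). Partial strategyproofness: Relaxing strategyproofness for the random assignment problem. \emph{Journal of Economic Theory} 191, 105144.

\bibitem[Miyashita et al.(2026)]{MNO}
Miyashita, M., Y. Nakamura, and N. Okamoto (2026). Simplicity, efficiency, and equal treatment in random assignment. arXiv:2612.03045.

\end{thebibliography}

\end{document}
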